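# Exact Switching Window and Minimum Drive Amplitude of a Bistable Buckled Beam with Static Bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a static bias $P$ controls vibration-induced switching in the single-mode model of a buckled beam. Let $G_*(P)$ be the threshold amplitude, minimized over all waveforms, for leaving the first well. We prove that $G_*$ is strictly decreasing for every damping $\gamma>0$. Any positive bias therefore opens a window $G_*(P)<G\le G_*(-P)$, which widens strictly with $P$. If the phase of a harmonic drive diffuses, however slowly, this window is exactly the switching region: the beam switches permanently with probability one, at every frequency and from every initial state. We find the weak-damping limit of $G_*/\gamma$ and explicit bounds for $\gamma\le0.07$. For a perfectly coherent tone in a fixed frequency band, we prove that the required amplitude does not vanish with $\gamma$ when $P<8/27$, and we find the limiting region of direct switching near $P=8/27$.

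---

Buckled beams serve as two-state elements in metamaterials [1], energy harvesters [2], and microdevices [3]. Vibration can switch them with less force than a static push, but the outcome depends on amplitude and frequency in a fractal way [4]. Hasan *et al.* [5] found by simulation that a static bias enlarges the non-fractal switching region and lowers the switching amplitude. Their evidence is a finite parameter grid at one damping value and one initial state. Analytical work has treated escape through resonance approximations [6], the massless limit [7], and Melnikov criteria for harmonic forcing [8,9] and bounded noise [10]. Control theory supplies a general measure of the forcing needed to leave a basin, the intensity of attraction [11]. It also relates bounded noise to invariant control sets [12], which have been computed numerically for an escape problem [13]. To our knowledge, none of this work proves that bias broadens the switching region or evaluates the least amplitude that can switch the beam.

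In this letter, we do both. We first optimize over all waveforms and show that the resulting threshold is strictly monotone in the bias. We then show that a harmonic drive with any nonzero linewidth attains this threshold, and we determine its whole amplitude–frequency diagram. Finally, we compare it with the perfectly coherent tone used in Ref. [5]. All proofs are in the Supplementary Material.

We start from the dimensionless single-mode beam equation of Ref. [5], with a general measurable drive $f$:

$$\ddot u+\gamma\dot u+F(u)=P+f(\tau),\qquad F(u)=u^3-u,\qquad |f|\le G. \tag{1}$$

Throughout, $\gamma>0$ and $|P|<P_c=2/(3\sqrt3)$. The roots $z_-<z_0<z_+$ of $F=P$ are the first stable state, the hilltop, and the second stable state of the potential $V=u^4/4-u^2/2-Pu$. A motion is *intra-well* if $u<z_0$ always. It is *switching* if $u>z_0$ for all large $\tau$, and *vacillating* if it crosses $z_0$ at arbitrarily late times. Define

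$$G_*(P)=\inf\{G:\text{ some drive with }|f|\le G\text{ takes }(u,\dot u)=(z_-,0)\text{ to }u>z_0\}. \tag{2}$$

By the reflection $u\to-u$, the threshold for leaving the second well is $G_*(-P)$.

**Theorem 1.** *For every $\gamma>0$ we have $0<G_*(P)\le P_c-P$. If $P_1<P_2$, then*

$$0<G_*(P_1)-G_*(P_2)\le P_2-P_1. \tag{3}$$

Thus increasing the bias lowers the forward threshold and raises the reverse one.

Next we take a harmonic drive with the standard random-phase model of finite linewidth [14]:

$$f=G\cos\theta,\qquad \theta=\theta_0+\Omega\tau+\sigma W_\tau. \tag{4}$$

Here $W$ is a Brownian motion. The force never exceeds $G$, and the drive uses no feedback.

**Theorem 2.** *Let $P\ge0$, and let $\gamma,\Omega,\sigma>0$ be arbitrary.*

*(a) If $G\le G_*(P)$, the motion from $(z_-,0)$ is intra-well.*

*(b) If $G_*(P)<G\le G_*(-P)$, the motion from every initial state is switching with probability one. The time after which $u$ stays above $z_0$ has an exponentially decaying tail.*

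*(c) If $G>G_*(-P)$, the motion from every initial state is vacillating with probability one.*

The $(\Omega,G)$ plane therefore consists of three horizontal strips, with no fractal boundary and no reverting region. The switching strip is empty at $P=0$, and both of its edges move strictly outward as $P$ grows. No waveform can improve on its lower edge.

We now locate these edges. Consider an undamped free orbit in the first well, with turning points $l<r\le z_0$, and average its speed over position. Let $s(P)$ be the largest such average:

$$s(P)=\max\ \frac1{r-l}\int_l^r\sqrt{2[V(l)-V(u)]}\,du. \tag{5}$$

**Theorem 3.** *As $\gamma\to0$, $G_*(P)/\gamma\to s(P)$. For $0<\gamma\le0.07$,*

$$G_*(P)\le\gamma\,b(P),\qquad b(P)=\begin{cases}0.511-0.76P,&P\ge0,\\ 0.511-1.33P,&P<0.\end{cases} \tag{6}$$

*If also $P\le1/4$, then*

$$G_*(P)\ge\frac{\pi\gamma}{4\sqrt2}\sqrt{D(D+3/2)},\qquad D=0.36-1.25P. \tag{7}$$

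*The lower bound (7) holds as well for the initial state $(-1,0)$ used in Ref. [5].*

At $P=0$, the separatrix gives the value $\sqrt2/3\approx0.471$ in Eq. (5), which is the Melnikov condition for bounded noise [10]. However, $s(0)>0.485$. The hardest orbit to pass thus lies inside the well, and the Melnikov condition is not sharp for a beam starting at rest.

Table I evaluates the bounds at the damping and biases of Ref. [5]. That study scanned $0.03\le G\le0.30$ and $0.8\le\Omega\le1.8$. At $P=0.3$, the drive (4) switches the beam for all $0.0199\le G\le0.0498$ and all $\Omega>0$. At $P=0.04$, it needs less than a tenth of the static force.

**Table I.** Enclosures from Eqs. (6) and (7) at $\gamma=0.07$, rounded outward.

| $P$ | lower edge $G_*(P)$ | upper edge $G_*(-P)$ | static force $P_c-P$ |
|---|---|---|---|
| 0.04 | 0.0291–0.0337 | 0.0344–0.0395 | 0.345 |
| 0.10 | 0.0248–0.0305 | 0.0381–0.0451 | 0.285 |
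| 0.20 | 0.0163–0.0252 | 0.0441–0.0544 | 0.185 |
| 0.30 | below 0.0199 | 0.0498–0.0637 | 0.085 |

Finally, we consider the exact setting of Ref. [5], namely $f=G\cos\Omega\tau$ with initial state $(-1,0)$. At $P=8/27$ this state lies on the separatrix, as in the energy criterion for step loads [15]. With $y=u+1/3$ and $\lambda=\sqrt{2/3}$, the two separatrix loops are $y_\pm(t)=\pm2/(2\cosh\lambda t\mp1)$. We need the integrals

$$A_+=\int_{\mathbb R}\dot y_+^2\,dt=\frac{4\sqrt6}{9}+\frac{32\sqrt2\,\pi}{81},\qquad A_-=\int_{\mathbb R}\dot y_-^2\,dt=\frac{4\sqrt6}{9}-\frac{16\sqrt2\,\pi}{81},$$

$$M(\Omega)=\Omega\int_{\mathbb R}y_+\cos\Omega t\,dt=2\sqrt2\,\pi\Omega\,\frac{\sinh[2\pi\Omega/(3\lambda)]}{\sinh(\pi\Omega/\lambda)},\qquad C(\Omega)=\int_0^\infty\dot y_-\cos\Omega t\,dt .$$

We call a switching motion *direct* if it passes $u=-2/3$ only once, so that it never revisits the first well.

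**Theorem 4.** *Let $f=G\cos\Omega\tau$, with initial state $(-1,0)$.*

*(a) Fix $0\le P<8/27$ and a compact interval of positive frequencies. There are $G_0,\gamma_0>0$ such that the motion is intra-well for all these frequencies, all $G\le G_0$, and all $\gamma\le\gamma_0$. The same holds from $(z_-,0)$.*

*(b) Put $P=8/27+\gamma p$ and $G=\gamma g$, with $g,\Omega>0$, and let $e=\frac23p-\frac12A_-+gC(\Omega)$. For sufficiently small $\gamma$, switching is direct throughout any given compact set of $(p,g,\Omega)$ on which*

$$0<e<A_+-gM(\Omega). \tag{8}$$

*Conversely, suppose $e<0$ or $e>\max(0,A_+-gM)$. Then every neighborhood of $\Omega$ contains, for all small $\gamma$, a frequency without direct switching.*

By part (a) and Theorem 3, the amplitude needed by a coherent tone exceeds that needed by the drive (4) by an unbounded factor as $\gamma\to0$. Part (b) gives a solid switching region for the coherent tone. Its boundary $e=0$ is a linear relation between amplitude and bias.

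In conclusion, static bias strictly broadens the switching window at every damping, and a harmonic drive of nonzero linewidth switches the beam down to the least possible amplitude. These results concern the single-mode model. Theorem 2 describes the long-time outcome, and the wait can be long when $\sigma$ is small. For $\sigma=0$, the regions of Ref. [5] in which switching follows many oscillations remain known only numerically.

## Supplementary Material

### I. Trapping regions for a drive of bounded amplitude

Let $u_c=1/\sqrt3$ and $G>0$. A *$(P,G)$-trap* consists of an interval $[l,r]$ with $l<r<u_c$ and two functions $K_\pm\in C^1[l,r]$. These functions are positive inside, vanish at both ends, and satisfy

$$K_+'+\gamma v_++F\ge P+G,\qquad K_-'-\gamma v_-+F\le P-G,\qquad v_\pm=\sqrt{2K_\pm}. \tag{S1}$$

The trap is *exact* if both relations are equalities. Its region is $\mathcal T=\{l\le u\le r,\ -v_-\le\dot u\le v_+\}$.

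Since $K_+'(r)\le0\le K_-'(l)$, we have $F(r)\ge P+G$ and $F(l)\le P-G$. The roots of $F=P$ sum to zero, so

$$G\le P_c-P,\qquad l<z_-<r<z_0,\qquad l+2r<z_-+2z_0=z_0-z_+<0. \tag{S2}$$

**Lemma 1.** *No drive with $|f|\le G$ can leave $\mathcal T$.*

*Proof.* While $\dot u>0$, regard $K=\dot u^2/2$ as a function of $u$. It satisfies $K'\le P+G-F-\gamma\sqrt{2K}$. Hence $(K-K_+)'<0$ wherever $K>K_+$, and the inequality $K\le K_+$ is preserved. The same comparison with $K_-$ applies while $\dot u<0$. Each swing begins at the initial state or at rest, so the state remains in $\mathcal T$ as long as $l\le u\le r$.

An exit could therefore occur only at $(r,0)$ or $(l,0)$. From $(r,0)$, the function $x=u-r$ has zero initial data and satisfies

$$\ddot x+\gamma\dot x+k(\tau)x=P+f-F(r)\le0$$

with $k$ continuous. The impulse response of this linear equation is positive for short times, so $x\le0$ for a short time. This excludes an exit at $r$. The argument at $l$ is the same. ∎

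**Lemma 2.** *A $(P,G)$-trap exists if and only if $0<G\le G_*(P)$. It can be chosen exact, with $l$, $r$, and $K_\pm$ bounded independently of $\gamma$.*

*Proof.* Necessity follows from Lemma 1 and Eq. (S2). For sufficiency we use the classical device of always pushing along the velocity.

Let $0<G\le G_*$. No admissible drive takes $(z_-,0)$ to $u>z_0$. This includes $G=G_*$, since a successful drive would still succeed after a slight reduction in size. The closure $\mathcal R$ of the reachable set therefore lies in $u\le z_0$. By continuous dependence, $\mathcal R$ is invariant under every admissible drive.

Put $l_0=z_-$. From rest at $l_j\le z_-$, apply $f=G$. The beam moves right and comes to rest, in finite or infinite time, at some $r_j\le z_0$ with $F(r_j)\ge P+G$. From rest at $r_j$, apply $f=-G$. The beam moves left and comes to rest at some $l_{j+1}$ with $F(l_{j+1})\le P-G$. All these states lie in $\mathcal R$, and $l_{j+1}<z_-<r_j<z_0$.

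The energy $\dot u^2/2+V+Gu$ decreases on each leftward swing, which bounds $l_j$ independently of $j$ and $\gamma$. The kinetic energies $K_\pm^j$ of the swings satisfy Eq. (S1) with equality. Dropping the damping terms bounds them in the same way.

Since $l_1<l_0$, the comparison in Lemma 1 shows inductively that $l_j$ decreases and that $r_j$ and $K_\pm^j$ increase. The $K_\pm^j$ are uniformly Lipschitz. Passing to the limit in their integral equations gives an exact trap. ∎

The equilibrium $(z_-,0)$ is exponentially stable, so small drives keep the motion near it and $G_*>0$. Lemma 2 and Eq. (S2) give $G_*\le P_c-P$.

### II. Effect of the static bias on the threshold

A $(P,G)$-trap is also a $(P',G-|P-P'|)$-trap whenever the latter amplitude is positive. This gives the upper bound in Eq. (3).

For strict monotonicity, take a trap with $G=G_*(P)$. We translate it a distance $\epsilon>0$ to the left. Define

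$$J(u)=\epsilon(u-l)(r-u)\left(\tfrac32\epsilon-u-l-r\right),$$

$$\delta=\epsilon(l^2+lr+r^2-1)-\tfrac32\epsilon^2(l+r)+\epsilon^3 .$$

Expanding the polynomials gives

$$J'(u)+F(u-\epsilon)=F(u)-\delta. \tag{S3}$$

By Eq. (S2), $J$ is positive on $(l,r)$ and has simple zeros at the ends. By continuity, $\delta$ takes every positive value for a suitable $\epsilon>0$.

From now on a bar denotes the mean over $[l,r]$. Put

$$S_\pm=\gamma\left(\sqrt{2K_\pm+J}-v_\pm\right),\qquad R_\pm(u)=\int_l^u(\bar S_\pm-S_\pm).$$

Then $S_\pm\ge0$ and $\bar S_\pm>0$. The functions $R_\pm$ are $C^1$ and vanish at both ends, so $\beta|R_\pm|\le J/2$ for some $\beta\in(0,1)$. On $[l-\epsilon,r-\epsilon]$ define

$$\tilde K_\pm(u-\epsilon)=K_\pm(u)+J(u)\pm\beta R_\pm(u).$$

Since $2\tilde K_\pm\ge2K_\pm+J$, we have $\gamma\tilde v_\pm\ge\gamma v_\pm+S_\pm$. At the point $u-\epsilon$, Eqs. (S1) and (S3) now give

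$$\tilde K_+'+\gamma\tilde v_++F\ge P-\delta+G+\beta\bar S_++(1-\beta)S_+,$$

$$\tilde K_-'-\gamma\tilde v_-+F\le P-\delta-G-\beta\bar S_--(1-\beta)S_- .$$

This is a trap for the bias $P-\delta$ with amplitude $G+\beta\min(\bar S_+,\bar S_-)$. Lemma 2 yields $G_*(P-\delta)>G_*(P)$, which proves Theorem 1. ∎

### III. Amplitude–frequency parameter space for a drive with finite linewidth

**Lemma 3.** *If $G>G_*(P)$, every state can be driven into any neighborhood of $(z_+,0)$ with $|f|\le G$.*

*Proof.* Let $\mathcal A$ be the set of states that can be driven into the undriven basin of $(z_+,0)$. This set is open and contains every state that can be driven into it. With $f=0$ the energy decreases and every motion tends to an equilibrium. It therefore suffices to show that $(z_0,0)$ and $(z_-,0)$ lie in $\mathcal A$.

For the hilltop, prescribe $u=z_0+\eta\chi(\tau)$, where $\chi$ is a smooth step from 0 to 1. Equation (1) gives $f=O(\eta)$. For small $\eta>0$ this drive is admissible, and the final state $(z_0+\eta,0)$ lies in the required basin.

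Suppose now that $(z_-,0)\notin\mathcal A$. Choose a drive $f$ that takes it to $u>z_0$ and vanishes afterward. Let $u_\mu$ be the response to $\mu f$, for $0\le\mu\le1$. No $u_\mu$ meets $\mathcal A$, so each tends to $z_-$. Stability of that equilibrium makes $\sup_\tau u_\mu$ continuous in $\mu$. This supremum equals $z_-$ at $\mu=0$ and exceeds $z_0$ at $\mu=1$. Some $u_\mu$ therefore has maximum exactly $z_0$. It passes through $(z_0,0)\in\mathcal A$, a contradiction. ∎

The step from controllability to probability is standard [12], and we give it in full. The function

$$\mathcal L=\tfrac12\left(\dot u+\tfrac\gamma2u\right)^2+\tfrac{\gamma^2}8u^2+\tfrac14u^4-\tfrac12u^2$$

satisfies $\dot{\mathcal L}=-\frac\gamma2[\dot u^2+uF(u)]+(P+f)(\dot u+\frac\gamma2u)$, which is negative outside a bounded set. Every initial state thus lies in a compact sublevel set $\mathcal B$ that no admissible drive can leave. Under Eq. (4), $(u,\dot u,\theta)$ is a Markov process on $\mathcal B\times S^1$.

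Let $G>G_*(P)$, and let $\mathcal U$ be an open neighborhood of $(z_+,0)$. From any point of $\mathcal B\times S^1$, Lemma 3 gives a drive that reaches $\mathcal U$. This drive can be approximated in $L^1$ by $G\cos\theta(\tau)$, with $\theta$ continuous and having the prescribed initial value. By continuous dependence, $\mathcal U$ is then reached from all nearby starting points, for all Brownian paths in some uniform tube. Such a tube has positive probability.

A finite cover of $\mathcal B\times S^1$ gives $T,\alpha>0$ such that $\mathcal U$ is reached by time $T$ with probability at least $\alpha$, from every starting point. The Markov property yields

$$\Pr(\text{no visit to }\mathcal U\text{ by time }jT)\le(1-\alpha)^j. \tag{S4}$$

Part (a) of Theorem 2 follows from Lemmas 1 and 2. For part (b), reflect a $(-P,G)$-trap. The result is an invariant neighborhood of $(z_+,0)$ contained in $u>z_0$, and we apply Eq. (S4) to its interior. In part (c) we have $G>G_*(-P)\ge G_*(P)$. Equation (S4) and its mirror image then apply from any starting time, so both wells are visited at arbitrarily late times. ∎

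### IV. Relationship between damping, bias, and the minimum amplitude

Write $[l,r]=[-n-d,-n+d]$ and $u=-n+d\xi$. Direct integration gives

$$\bar F=n(1-n^2-d^2),\qquad K_0(u):=\int_l^u(\bar F-F)=\tfrac14d^2(1-\xi^2)\,q(\xi),$$

$$q(\xi)=(2n-d\xi)^2+2n^2+d^2-2 .$$

Let $\langle\cdot\rangle$ denote the mean with weight $\frac2\pi\sqrt{1-\xi^2}$ on $[-1,1]$.

*Lower bound.* Suppose that $\bar F=P$, $r<u_c$, and $q>\kappa>0$ on $[-1,1]$. Put $w=d\sqrt{(1-\xi^2)(q-\kappa)/2}$. We claim that

$$2\gamma\max w\le\kappa d\quad\Longrightarrow\quad G_*(P)\ge\gamma\bar w. \tag{S5}$$

Take $K_\pm=K_0\pm\gamma\int_l^u(\bar w-w)$. Since $w\ge0$,

$$\left|\int_l^u(\bar w-w)\right|=\frac{\left|(u-l)\int_u^rw-(r-u)\int_l^uw\right|}{r-l}\le\tfrac d2(1-\xi^2)\max w .$$

Hence $2K_\pm\ge w^2$. Moreover, $K_\pm'\pm\gamma v_\pm+F=P\pm\gamma\bar w\pm\gamma(v_\pm-w)$. These functions form a $(P,\gamma\bar w)$-trap, which proves the claim.

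For Eq. (7), choose $n=0.8$, $d^2=D$, and $\kappa=0.19$. Then $\bar F=P$ and $0.0475\le D<0.842$, so $l<-1<r<u_c$. The function

$$\phi(\xi)=\sqrt{q-\kappa}=\sqrt{(1.6-d\xi)^2+D-0.91}$$

is positive, because its square is at least $2(d-0.8)^2+0.37$. It is concave and at most $1.6+|\xi|$, because $D<0.91$. Thus

$$\sqrt{1-\xi^2}\,\phi\le1.6\sqrt{1-\xi^2}+|\xi|\le\sqrt{3.56}.$$

This gives $2\gamma\max w\le0.14\sqrt{1.78}\,d<0.19\,d$, so Eq. (S5) applies. Next,

$$\phi(1)^2+\phi(-1)^2=3.3+4D,\qquad [\phi(1)\phi(-1)]^2=4D^2-3.64D+2.7225>1.35^2 .$$

By concavity, $\langle\phi\rangle\ge\frac12[\phi(1)+\phi(-1)]\ge\sqrt{D+3/2}$. Since $\bar w=\pi d\langle\phi\rangle/(4\sqrt2)$, Eq. (7) follows. The trap contains $(-1,0)$, so the bound holds for that initial state too.

*Upper bound.* Take an exact trap with $G=G_*(P)$. Averaging and integrating Eq. (S1) gives

$$\gamma\bar v_\pm=G\pm(P-\bar F),\qquad K_\pm=K_0\pm\gamma\int_l^u(\bar v_\pm-v_\pm). \tag{S6}$$

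Write $v_\pm=d\sqrt{1-\xi^2}\,\psi_\pm$. Divide the second identity by $\sqrt{1-\xi^2}$, integrate over $\xi$, and integrate the last term by parts. The result is

$$\langle\psi_\pm^2\rangle=\tfrac12\langle q\rangle\pm2\gamma\langle\psi_\pm\arcsin\xi\rangle .$$

We have $\langle\arcsin\xi\rangle=0$ and $\langle\arcsin^2\xi\rangle=\pi^2/12-1/2<1/3$. The Cauchy–Schwarz inequality therefore gives

$$\langle\psi_\pm\rangle^2\le\langle(\psi_\pm\mp\gamma\arcsin\xi)^2\rangle\le X:=3n^2+\tfrac58d^2-1+\tfrac13\gamma^2 .$$

We also need $n\ge u_c$. Equation (S2) and $l<r$ give $n>0$. Since $F(r)\ge P+G>\bar F$, we have $K_0'(r)<0$, and hence $q(1)=2(2n^2+r^2-1)>0$. This gives $n>u_c$ when $|r|\le u_c$. When $r<-u_c$, we have $n>-r>u_c$ directly.

By the arithmetic–geometric mean inequality,

$$\bar v_\pm\le\frac\pi4d\sqrt X\le\frac\pi4\sqrt{\frac2{19}}\left(X+\frac{19}8d^2\right)=\frac\pi4\sqrt{\frac2{19}}\left(2+\frac{\gamma^2}3-\frac{3\bar F}n\right).$$

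The prefactor is $0.2548\ldots$. Using $n<1$ when $\bar F\ge0$, and $n\ge u_c$ otherwise, we obtain $\bar v_\pm\le b(\bar F)$. The function $\gamma b$ has Lipschitz constant below one, so Eq. (S6) yields

$$G\le\gamma b(\bar F)-|P-\bar F|\le\gamma b(P).$$

*Weak damping.* A closed orbit inside the first well has $\bar F=P$, $K_0=V(l)-V(u)$, and $q>0$ on $[-1,1]$. Apply Eq. (S5) with $\kappa$ a large fixed multiple of $\gamma$. Letting $\gamma\to0$ and taking the supremum over orbits gives $\liminf G_*/\gamma\ge s(P)$.

Conversely, the exact traps of Lemma 2 are uniformly bounded. Equation (S6) gives

$$\bar F=P+O(\gamma),\qquad K_\pm=K_0+O(\gamma),\qquad G_*/\gamma=\tfrac12(\bar v_++\bar v_-).$$

Along any sequence on which $[l,r]$ converges, the limit is a point or the span of a free orbit with $r\le z_0$. Hence $\limsup G_*/\gamma\le s(P)$. This proves Theorem 3. ∎

At $P=0$, take $n=0.8$ and $d=0.6$. Then $\sqrt q$ is concave, with end values $0.8$ and $\sqrt{4.48}$. Therefore $s(0)\ge\frac{0.3\pi}{4\sqrt2}(0.8+\sqrt{4.48})>0.485$.

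### V. Amplitude barrier for a coherent tone

We use the KAM theorem in the following form [16]. Consider an analytic Hamiltonian with one degree of freedom and a closed orbit at which the frequency has nonzero derivative in the energy. Suppose the ratio of this frequency to the forcing frequency is Diophantine. Then the corresponding torus in extended phase space persists under small analytic time-periodic Hamiltonian perturbations, and it remains $C^1$-close to the original.

Put $x=u-z_-$ and $Y=\dot u+\gamma x/2$. Equation (1) becomes

$$\dot x=\partial_YH-\tfrac\gamma2x,\qquad \dot Y=-\partial_xH-\tfrac\gamma2Y, \tag{S7}$$

$$H=\tfrac12Y^2+V(z_-+x)-\tfrac{\gamma^2}8x^2-Gx\cos\Omega\tau .$$

For $0\le P<8/27$,

$$V(z_0)-V(-1)\ge V(-\tfrac13)-V(-1)=\tfrac23\left(\tfrac8{27}-P\right)>0 .$$

At $\gamma=G=0$, the closed orbits near the separatrix therefore enclose both initial states. Their period is analytic and unbounded, so its derivative is nonzero on some interval of energies. Given $\Omega_0>0$, choose an orbit in this interval with Diophantine frequency ratio. It is transverse to rays from the origin, because $xV'+Y^2>0$ on it.

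After rescaling time by $\Omega$, the KAM theorem gives an invariant torus of $H$ for all $(\gamma,G,\Omega)$ near $(0,0,\Omega_0)$. This torus lies in $u<z_0$, encloses both initial states, and is still transverse to the rays. The Hamiltonian part of Eq. (S7) is tangent to it, and the remaining part points strictly inward. The motion cannot cross it. A finite cover of the frequency interval proves Theorem 4(a). ∎

### VI. Region of direct switching for a coherent tone

We follow the energy from one approach to the hilltop to the next, as in the separatrix map [17]. The hilltop is hyperbolic, so there is a periodic solution $u_H=z_0+O(\gamma)$ with $\dot u_H=O(\gamma)$. Put

$$y=u-u_H,\qquad \rho^2=y^2+\dot y^2,\qquad E=\tfrac12\dot y^2+U(y),\qquad U=-\tfrac13y^2-\tfrac13y^3+\tfrac14y^4 .$$

On bounded sets, $\ddot y+U'(y)=O(\gamma\rho)$, and hence $\dot E=O(\gamma\rho^2)$.

Call a stay in the disk $\rho\le\eta$ a *passage*. For small $\eta$ and $\gamma$, we have $\frac d{d\tau}(y\dot y)\ge\rho^2/2$ in this disk. Thus $\int\rho^2d\tau\le2\eta^2$ over a passage, and $E$ changes by only $O(\gamma\eta^2)$. A passage during which $E$ stays away from zero ends in finite time. If $E>0$, then $\dot y\ne0$ and the beam crosses the hilltop. If $E<0$, then $y\ne0$ and it turns back.

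Outside the disk, a motion with $E=O(\gamma)$ follows one of the loops $y_\pm$ for a bounded time, with an error that vanishes with $\gamma$. This holds both forward and backward in time. The mechanical energy $\dot u^2/2+V(u)-V(z_0)$ differs from $E$ by $O(\gamma\rho+\gamma^2)$. Its initial value is $\frac23\gamma p+O(\gamma^2)$, and its derivative is $\gamma(g\dot u\cos\Omega\tau-\dot u^2)$. Integrating along the loops gives

$$E=\gamma(e+\varepsilon_1),\qquad \Delta E=\gamma(-A_++gM\sin\Omega\tau_1+\varepsilon_2). \tag{S8}$$

The first formula holds during the first passage. The second is the change between the starts of two passages joined by a circuit of $y_+$ with turning time $\tau_1$. The errors $\varepsilon_1,\varepsilon_2$ can be made arbitrarily small, uniformly on compact parameter sets, by choosing first $\eta$ and then $\gamma$.

*Sufficiency.* Assume Eq. (8), and choose $c>0$ with $e-A_++gM<-2c$. The first passage crosses the hilltop, and the second starts with $E<-c\gamma$. Since $e>0$, every circuit of $y_+$ lowers $E$. Fix $L$ larger than the variation of $E/\gamma$ over a passage and one circuit.

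Suppose there is a first later time at which $E=L\gamma$ or a passage starts with $E\ge-c\gamma$. Up to that time $y>0$, because $y=0$ and $E\le L\gamma$ would require a passage with $E\ge0$. At that time $E=O(\gamma)$. Traced backward, the motion follows $y_+$ to the preceding passage, which started with $E<-c\gamma$. This contradicts the choice of $L$ in the first case and the loss of energy in the second.

Consequently $E<L\gamma$ from the second passage on, and $E<-c\gamma/2$ during each of these passages. This keeps $y$ above a positive multiple of $\sqrt\gamma$. Since $u_H-z_0=O(\gamma)$, we have $u>z_0$ from then on, and the switching is direct.

*Necessity.* If $e<0$, the first passage turns back and the beam passes $u=-2/3$ again. If $e>0$, integrating $dy/\sqrt{2(E-U)}$ through the first passage gives

$$\tau_1=\lambda^{-1}\ln(1/\gamma)+O(1).$$

This holds uniformly for nearby frequencies, and $\tau_1$ depends continuously on $\Omega$. For small $\gamma$, any fixed small frequency interval around $\Omega$ therefore contains a point with $\sin\Omega\tau_1=1$. If $e>A_+-gM$, Eq. (S8) gives $E>0$ in the second passage at that frequency, and the beam returns to the first well. This proves Theorem 4(b). ∎

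## References

1. S. Shan *et al.*, Adv. Mater. **27**, 4296 (2015).
2. R. L. Harne and K. W. Wang, Smart Mater. Struct. **22**, 023001 (2013).
3. J. Qiu, J. H. Lang, and A. H. Slocum, J. Microelectromech. Syst. **13**, 137 (2004).
4. M. N. Hasan, T. E. Greenwood, R. G. Parker, Y. L. Kong, and P. Wang, Phys. Rev. E **108**, L022201 (2023).
5. M. N. Hasan, S. Paul, T. E. Greenwood, R. G. Parker, Y. L. Kong, and P. Wang, Extreme Mech. Lett. **76**, 102299 (2025); arXiv:2409.18942.
6. O. V. Gendelman and G. Karmi, arXiv:1812.10544; M. Farid and O. V. Gendelman, arXiv:1910.08545.
7. P. Jaros and P. Perlikowski, arXiv:2609.26719.
8. P. Holmes, Philos. Trans. R. Soc. London A **292**, 419 (1979).
9. S. Lenci and G. Rega, Chaos Solitons Fractals **21**, 1031 (2004).
10. Y. R. Sivathanu, C. Hagwood, and E. Simiu, Phys. Rev. E **52**, 4669 (1995).
11. K. J. Meyer and R. P. McGehee, arXiv:2012.10786; J. Yu and L. S. Wang, arXiv:2608.02933.
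12. F. Colonius and W. Kliemann, *The Dynamics of Control* (Birkhäuser, 2000).
13. T. Gayer, J. Differential Equations **201**, 177 (2004).
14. W. V. Wedig, Struct. Saf. **8**, 13 (1990).
15. G. J. Simitses, *Dynamic Stability of Suddenly Loaded Structures* (Springer, 1990).
16. V. I. Arnold, V. V. Kozlov, and A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed. (Springer, 2006), Chap. 6.
17. B. V. Chirikov, Phys. Rep. **52**, 263 (1979).
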